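\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Score matching is equivalent to Wasserstein-2 estimation}
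\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the loss on which diffusion models are trained is equivalent, up to logarithmic factors, to the squared Wasserstein-2 distance. More precisely, when a compactly supported data distribution satisfies a local Poincar\'e inequality, the $W_2$ error of the stochastic sampler is bounded linearly by the $L^2$ error of the score under the forward marginals. The learned score need not have any regularity. The sampler needs either the usual clipping or a simple stopping rule, and with the latter the bound is free of the ambient dimension. The inequality we use holds for log-concave measures and for densities bounded above and below on connected manifolds, and it is necessary for linear stability. It follows that score estimation and $W_2$ estimation have the same minimax rates, up to a logarithm, over every class of such distributions. As an application, empirical score matching with a derivative penalty over any sufficiently rich hypothesis class attains the minimax $W_2$ rate on an unknown smooth manifold, up to a factor $\log n$ and uniformly in the ambient dimension.
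\end{abstract}

\section{Introduction}

A score-based generative model (SGM) produces new samples from a probability measure $\mu$ on $\R^D$, observed through independent draws $X_1,\dots,X_n$, by learning to undo a noising process \cite{Ho,Song}. The measure may be carried by a set whose dimension is much smaller than $D$. The usual noising process is
\[
d\overrightarrow X_\tau=-\overrightarrow X_\tau\,d\tau+\sqrt2\,dB_\tau,\qquad \overrightarrow X_0\sim\mu .
\]
Its time reversal is a diffusion driven by the score $\rho^\star_\tau$, the gradient of the log-density of $\overrightarrow X_\tau$, and the SGM runs this reversal with an estimate $\hat\rho_\tau$. The estimate is trained to predict the noise. By \cite{Vincent}, the excess risk of this regression is
\begin{equation}\label{eq:ddpm}
\int(1-e^{-2\tau})\,\E\big\|\hat\rho_\tau(\overrightarrow X_\tau)-\rho^\star_\tau(\overrightarrow X_\tau)\big\|^2\,d\tau .
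\end{equation}
A statistical theory of SGMs has to convert such a loss into a distance between $\mu$ and the law $\hat\mu$ of the output. Three kinds of conversion are known.
\begin{itemize}
\item Relative entropy and total variation are controlled by Girsanov's theorem \cite{Chen,Benton}. When $\mu$ is singular, these bounds only concern a noised version of $\mu$.
\item The distance $W_1$ is controlled linearly by applying Girsanov's theorem on dyadic time intervals \cite{Oko}. Minimax rates in $W_1$ have been obtained in \cite{Oko,SAL} and, on manifolds, in \cite{TangYang,ARD,Fu,BPT}.
\item The distance $W_2$ is usually studied by coupling trajectories \cite{Kwon,Gao,Steph,Koike}. This requires some combination of a form of log-concavity, a Lipschitz condition on the learned score, and an error measured along the sampler's own trajectories, which training does not control. For low-dimensional data and an error measured under the forward marginals, the recent bound of \cite{Hiro} assumes a Lipschitz denoiser and grows exponentially in the inverse of the early stopping time. Without any safeguard, a small loss does not imply convergence in $W_2$ at all \cite{Zhou}.
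\end{itemize}
Deducing a bound in $W_2$ from one in $W_1$ costs a square root. The rates in $W_p$ of \cite{CBB} hold very generally, but they are those of the empirical measure and do not improve with the smoothness of $\mu$. On the other hand, a density with $s$ derivatives which is bounded from below on a connected manifold of dimension $d\ge3$ can be estimated at the rate $n^{-(s+1)/(2s+d)}$ in $W_2$ as well as in $W_1$ \cite{NWB,Divol}. This paper asks whether score matching achieves the same, and more generally which distance the loss \eqref{eq:ddpm} measures.\medbreak

The answer, given in Section~\ref{sec:stab}, is that it measures $W_2^2$. Let $\mu$ be supported in the unit ball, on a set of covering dimension $\bar d$, and let $\kappa$ be the best constant in
\[
\E\Var\big(\phi(X)\mid X+\sqrt t\,Z\big)\le\kappa^2\,t\int\|\nabla\phi\|^2d\mu,\qquad 0<t\le1,
\]
where $X\sim\mu$ and $Z$ is an independent standard Gaussian vector. Run the sampler down to the noise level $2^{-N}$, and stop it earlier if its prediction of the clean point makes an abnormally large jump. Theorem~\ref{thm:main} implies that, for every measurable score estimate,
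\begin{equation}\label{eq:headline}
W_2^2(\hat\mu,\mu)\le C\,(\kappa^2+\bar d)\,N\,\big(\cE+4^{-N}\big),
\end{equation}
where $\cE$ is the loss \eqref{eq:ddpm} up to a numerical factor and $C$ is universal. We have $\kappa\le1$ for log-concave measures, and $\kappa$ is bounded independently of $D$ for doubling measures with a Poincar\'e inequality on balls (Proposition~\ref{prop:kappa}). The constant $\kappa$ is, within numerical factors, the first-order sensitivity of the exact sampler to score errors (Proposition~\ref{prop:necessary}). Conversely, a classical entropy inequality bounds the loss by $W_2^2$ on each dyadic scale. The two estimation problems therefore have the same minimax rates up to a logarithm (Corollary~\ref{cor:equiv}).

The proof does not couple trajectories. We stop the Girsanov density when it reaches the value $2$. The stopped density perturbs $\mu$ by an amount which is small in a negative Sobolev norm, and hence in $W_2$ by an inequality of Peyre \cite{Peyre}. The paths on which it reaches $2$ have a probability which is quadratic in the score error, and the stopping rule limits how far their output can move. This rule resembles Lepski's method \cite{Lepski}. Enforcing consistency of the estimates along a trajectory in order to remove the ambient dimension is an idea of Azangulov, Rousseau and Deligiannidis \cite{ARD}, who use it in $W_1$ for an estimator satisfying an additional tail bound.\medbreak

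In Section~\ref{sec:manifold} we turn to empirical risk minimization. Bonis, Pham Ngoc and Tran \cite{BPT} showed that constraining the derivatives of the score, without any special architecture, gives the minimax $W_1$ rate on a manifold up to a factor $\log(n)^{3/2}$, with constants depending on $D$. They suggested that a penalty could replace the constraint. We prove an oracle inequality for the penalized estimator over an arbitrary hypothesis class (Theorem~\ref{thm:erm}), and deduce the minimax rate in $W_2$ up to a factor $\log n$ (Corollary~\ref{cor:rate}). No constant depends on $D$, which may be arbitrarily large compared with $n$. For comparison, the dimension-free result of \cite{ARD} concerns $W_1$, a purpose-built network and $\log D=O(\log n)$. We ask for a smoother manifold than \cite{BPT} does. We do not treat deterministic samplers, nor the computational cost of training.\medbreak

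Notation is fixed in Section~\ref{sec:notation}. Sections~\ref{sec:stab} and~\ref{sec:manifold} contain the statements and the main arguments, and the remaining proofs are gathered in Section~\ref{sec:proofs}.

\section{Notation}\label{sec:notation}

We write $B(x,r)$ for open Euclidean balls, $\B$ for the closed unit ball of $\R^D$ and $\Pi$ for the projection onto $\B$. Throughout, $\mu$ is a probability measure on $\B$, $X\sim\mu$, and $Z$ is an independent vector with standard Gaussian law $\gamma$. We set $V(x,r)=\mu(B(x,r))$, and $\cN(r)$ is the least number of sets of diameter smaller than $r$ which cover the support of $\mu$. For $\bar d\ge1$, we say that $\mu$ has covering dimension at most $\bar d$ if $\cN(r)\le(2/r)^{\bar d}$ for all $r\le1/2$. Test functions $\phi$ belong to $C_c^\infty(\R^D)$.

For $t=\sigma^2>0$, let $\gamma_t$ be the density of $\sigma Z$, let $\mu_t$ be the law of $X+\sigma Z$ and let $p_t$ be its density. The \emph{denoiser} is
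\[
m_t(y)=\E[X\mid X+\sigma Z=y]\in\B .
\]
Estimating it amounts to estimating the score, because Tweedie's formula gives
\begin{equation}\label{eq:tweedie}
\rho^\star_\tau(y)=\frac{e^{-\tau}m_t(e^\tau y)-y}{1-e^{-2\tau}},\qquad t=e^{2\tau}-1 .
\end{equation}

For a map $g$ between Euclidean spaces, $\|g\|_{C^j}$ is the largest of the suprema of the operator norms of $g,\nabla g,\dots,\nabla^jg$. With these norms, the constants in the Leibniz and chain rules do not depend on the dimensions.

\section{From the score error to the Wasserstein-2 error}\label{sec:stab}

\subsection{Setting}

We index the backward process by the signal-to-noise ratio $u=1/t$, as in stochastic localization \cite{Eldan,Montanari}. Let $B$ be a Brownian motion independent of $X$, let
\[
U_u=uX+B_u,\qquad u\ge0,
\]
and let $(\cG_u)$ be the filtration of $U$. The process $U$ has the law of $(ue^\tau\overrightarrow X_\tau)_{u>0}$, where $u=1/(e^{2\tau}-1)$, and $U_u/u\to X$ as $u\to\infty$. We use the following facts from filtering theory \cite[Chapters 7 and 8]{LS}. The law of $X$ given $\cG_u$ depends on the path only through $U_u$, so that $M_u:=\E[X\mid\cG_u]=m_{1/u}(U_u/u)$. Moreover, there is a $(\cG_u)$-Brownian motion $\bar B$ such that
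\begin{equation}\label{eq:filter}
dU_u=M_u\,du+d\bar B_u,\qquad d\,\E[\phi(X)\mid\cG_u]=\big\langle\Cov(\phi(X),X\mid\cG_u),d\bar B_u\big\rangle .
\end{equation}
The first equation is the backward diffusion, after a change of time and scale.

\begin{hyp}\label{hyp:dpi}
There is a finite constant $\kappa$ such that, for all test functions $\phi$ and all $0<t\le1$,
\begin{equation}\label{eq:dpi}
\E\Var\big(\phi(X)\mid X+\sqrt t\,Z\big)\le\kappa^2\,t\,\|\nabla\phi\|^2_{L^2(\mu)} .
\end{equation}
We write $\kappa=\kappa(\mu)$ for the smallest such constant, with $\kappa=\infty$ if there is none.
\end{hyp}

Let $X'$ be a conditionally independent copy of $X$ given $X+\sigma Z$. The left-hand side of \eqref{eq:dpi} equals $\frac12\E(\phi(X)-\phi(X'))^2$, and the density of $(X,X')$ with respect to $\mu\otimes\mu$ is
\[
q_t(x,x')=\int\frac{\gamma_t(y-x)\gamma_t(y-x')}{p_t(y)}\,dy .
\]
This kernel has Gaussian bounds with numerical constants, for every measure and in every dimension.

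\begin{lemma}\label{lem:kernel}
Let $t=\sigma^2>0$ and let $x,x'$ belong to the support of $\mu$. There is a point $\bar x$ with $\|\bar x-x\|\le\sigma$ such that
\begin{equation}\label{eq:plower}
p_t(y)\ge e^{-1/2}\,V(x,\sigma)\,\gamma_t(y-\bar x)\qquad\text{for all }y\in\R^D .
\end{equation}
Furthermore,
\begin{equation}\label{eq:kernel}
e^{-\|x-x'\|^2/(4t)}\le q_t(x,x')\le\frac{13\,e^{-\|x-x'\|^2/(16t)}}{\sqrt{V(x,\sigma)V(x',\sigma)}}
\end{equation}
and
\begin{equation}\label{eq:expmoment}
\E\exp\Big(\frac{\|X-m_t(X+\sigma Z)\|^2}{16t}\Big)\le13\,\cN(\sigma).
\end{equation}
\end{lemma}

\begin{proposition}\label{prop:kappa}
If $\mu$ is log-concave, then $\kappa\le1$. Suppose instead that there is $A\ge1$ such that, for all $r>0$, all $x$ in the support of $\mu$ and all $\phi$,
\begin{equation}\label{eq:PI}
V(x,2r)\le A\,V(x,r),\qquad
\inf_{c\in\R}\int_{B(x,r)}(\phi-c)^2d\mu\le Ar^2\int_{B(x,Ar)}\|\nabla\phi\|^2d\mu .
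\end{equation}
Then $\kappa$ is bounded by a constant depending only on $A$.
\end{proposition}

Condition \eqref{eq:PI} involves no smoothness. It is preserved when $\mu$ is multiplied by a density bounded above and below, and it holds on compact connected manifolds (Lemma~\ref{lem:geometry}).

\subsection{The sampler}

A \emph{predictor} is a progressively measurable functional $a=(a_u)_{u\ge0}$ of a continuous path, with values in $\B$. The associated sampler is the weak solution, unique in law, of
\begin{equation}\label{eq:sampler}
d\hat U_u=a_u(\hat U)\,du+d\hat B_u,\qquad\hat U_0=0 .
\end{equation}
A learned denoiser $\hat m_t$ can be projected onto $\B$ without increasing its error. The choice $a_u=\hat m_{1/u}(\hat U_u/u)$ is then the continuous-time SGM. Freezing $a$ between the points of a grid gives the discrete sampler of \cite{Ho}, and taking $a=0$ near $u=0$ gives a Gaussian initialization. Thus the process
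\[
e_u=a_u(U)-M_u
\]
contains the statistical, discretization and initialization errors. It is evaluated along the \emph{true} process $U$.

For $k\ge0$, let $u_k=4^k$, $\sigma_k=2^{-k}$ and $I_k=(u_{k-1},u_k]$, with $u_{-1}=0$ and $\sigma_{-1}=2$. Fix $N\ge1$ and set
\[
\cE_k=\cE_k(a)=\frac1{u_k}\int_{I_k}\E\|e_u\|^2du,\qquad\cE=\sum_{k=0}^N\cE_k .
\]
By \eqref{eq:tweedie}, the loss \eqref{eq:ddpm} over the range $u\le u_N$ equals $\int_0^{u_N}\E\|e_u\|^2\frac{du}{2(1+u)}$. Hence $\cE$ lies between $1/2$ and $4$ times this loss.

We now describe the stopping rule. Given $K\ge1$ and points $c_0,\dots,c_N$, let
\begin{equation}\label{eq:rule}
J=\min\big\{0\le k<N:\ \|c_{k+1}-c_k\|>2K\sigma_k\big\},
\end{equation}
with $J=N$ if this set is empty.

\begin{theorem}\label{thm:main}
There is a universal constant $C_0$ with the following property. Suppose that Assumption~\ref{hyp:dpi} holds, let $a$ be any predictor, and define $\hat\mu$ in one of two ways.
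\begin{itemize}
\item[(i)] \emph{Stopping.} Let $K^2\ge256\log\big(4^N\cN(2^{-N})\big)$, let $c_k$ be the average of $a_u(\hat U)$ over $I_k$, and let $\hat\mu$ be the law of $c_J$.
\item[(ii)] \emph{Clipping.} Let $K^2\ge C_0(D+N)$, assume that $\|a_u(\hat U)-\Pi(\hat U_u/u)\|\le K/\sqrt u$ for $u>1$, and let $\hat\mu$ be the law of $\Pi(\hat U_{u_N}/u_N)$.
\end{itemize}
Then
\begin{equation}\label{eq:main}
W_2(\hat\mu,\mu)\le8\kappa\sum_{k=0}^N\sqrt{\cE_k}+C_0K\sqrt{\cE+4^{-N}} .
\end{equation}
\end{theorem}

In case (i) one can take $K^2$ of order $\bar dN$, and the Cauchy--Schwarz inequality gives \eqref{eq:headline}. The condition in case (ii) is obtained by clipping the estimate of $\nabla\log p_t$ at the level $K/\sqrt t$ and then projecting the denoiser onto $\B$.

\begin{remark}
Some safeguard is needed, even for bounded predictors. Let $D=1$ and $\mu=\delta_0$, let $N$ be large and set $\lambda=5\sqrt N$. Take $a=\lambda\sigma_{N-1}$ on $I_{N-1}$, let $a$ be the indicator of the event $\{\sigma_{N-1}U_{u_{N-1}}>3\lambda/8\}$ on $I_N$, and take $a=0$ elsewhere. This event has probability at most $4^{-N}$ for the true process, so $\cE\le101N4^{-N}$. For the sampler its probability tends to $1$, and $\hat U_{u_N}/u_N\to3/4$ in probability.
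\end{remark}

To prove the theorem, we introduce an intermediate measure. Since $\|e_u\|\le2$, the process
\[
L_u=\exp\Big(\int_0^u\langle e_v,d\bar B_v\rangle-\frac12\int_0^u\|e_v\|^2dv\Big)
\]
is a continuous martingale. By Girsanov's theorem, $U$ solves \eqref{eq:sampler} on $[0,u_N]$ under $\Q=L_{u_N}\P$. Let
\[
\theta=u_N\wedge\inf\{u:L_u=2\},\qquad\tilde\Q=L_\theta\,\P,
\]
and let $\tilde\mu$ be the law of $X$ under $\tilde\Q$. Under $\tilde\Q$, the process follows the learned drift until time $\theta$ and the true drift afterwards. By optional stopping, $\Q$ and $\tilde\Q$ agree on $\cG_\theta$. By It\^o's isometry, the martingale increments $\Delta_k=L_{\theta\wedge u_k}-L_{\theta\wedge u_{k-1}}$ satisfy
\begin{equation}\label{eq:increments}
\E\Delta_k^2\le4u_k\cE_k,\qquad0\le k\le N .
\end{equation}
We bound $W_2(\tilde\mu,\mu)$ in Proposition~\ref{prop:transport} and the distance from $\tilde\mu$ to the output in Proposition~\ref{prop:escape}. The two bounds are combined in Section~\ref{sec:proofmain}.

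\subsection{Transport term}

\begin{proposition}\label{prop:transport}
Under Assumption~\ref{hyp:dpi}, $W_2(\tilde\mu,\mu)\le8\kappa\sum_{k=0}^N\sqrt{\cE_k}$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} we bound $\tilde\mu-\mu$ in a negative Sobolev norm. For every $k\ge0$,
\begin{equation}\label{eq:condvar}
\E\Var(\phi(X)\mid\cG_{u_{k-1}})\le\frac{4\kappa^2}{u_k}\|\nabla\phi\|^2_{L^2(\mu)} .
\end{equation}
For $k\ge1$, this is \eqref{eq:dpi} with $t=1/u_{k-1}$. For $k=0$, it follows from \eqref{eq:dpi} with $t=1$, since $q_1\ge1/4$ by \eqref{eq:kernel}. As $\E[\Delta_k\mid\cG_{u_{k-1}}]=0$, we have
\begin{equation}\label{eq:duality}
\int\phi\,d(\tilde\mu-\mu)=\E[(L_\theta-1)\phi(X)]=\sum_{k=0}^N\E\Big[\Delta_k\big(\phi(X)-\E[\phi(X)\mid\cG_{u_{k-1}}]\big)\Big].
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:increments} and \eqref{eq:condvar}, this is at most $S\|\nabla\phi\|_{L^2(\mu)}$, where $S=4\kappa\sum_k\sqrt{\cE_k}$.\medbreak

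\noindent\textbf{Step 2:} we deduce that $W_2(\tilde\mu,\mu)\le2S$. This is the argument of \cite{Peyre}, which we recall because $\mu$ may be singular. By the Riesz representation theorem, there is a vector field $v$ with $\|v\|_{L^2(\mu)}\le S$ such that $\int\phi\,d(\tilde\mu-\mu)=\int\langle\nabla\phi,v\rangle d\mu$ for all $\phi$. Write $\tilde\mu=f\mu$. The curve $(1-r+rf)\mu$, $0\le r\le1$, solves the continuity equation with velocity $v/(1-r+rf)$. The $L^2$ norm of this velocity with respect to the measure at time $r$ is at most $S/\sqrt{1-r}$. The $W_2$ length of a solution of the continuity equation is at most the time integral of this norm \cite[Theorem 8.3.1]{AGS}, and this integral is at most $2S$.
\end{proof}

\subsection{Escape term}

\begin{proposition}\label{prop:escape}
Let $K\ge1$ and, for $0\le k\le N$, let $c_k$ be a $\cG_{u_k}$-measurable point of $\B$. Define $J$ by \eqref{eq:rule}, let $\mu^J$ be the law of $c_J$ under $\Q$, and set
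\[
\eta^2=\sum_{k=0}^N\sigma_k^2\,\P\big(\|c_k-X\|>K\sigma_k\big).
\]
Then $W_2(\mu^J,\tilde\mu)\le5K\sqrt{\sigma_N^2+43\,\cE}+15K\eta$.
\end{proposition}

\begin{proof}
Set $c_{-1}=0$ and $\bar c_k=c_{k\wedge J}$. Each $\bar c_k$ is $\cG_{u_k}$-measurable, $\bar c_N=c_J$, and $\|\bar c_{k+1}-\bar c_k\|\le2K\sigma_k$ on every path. Therefore
\begin{equation}\label{eq:cauchy}
\|\bar c_j-\bar c_k\|\le4K\sigma_k,\qquad-1\le k\le j\le N .
\end{equation}
Let $H=\max\{k\ge-1:u_k\le\theta\}$. Both $H$ and $\bar c_H$ are $\cG_\theta$-measurable, so their laws are the same under $\Q$ and $\tilde\Q$. By the triangle inequality and \eqref{eq:cauchy},
\begin{equation}\label{eq:triangle}
W_2(\mu^J,\tilde\mu)\le4K\|\sigma_H\|_{L^2(\tilde\Q)}+\|\bar c_H-X\|_{L^2(\tilde\Q)} .
\end{equation}

\noindent\textbf{Step 1:} we bound $\sigma_H$. For $k\le N$, we have $L_\theta=2$ on $\{\theta<u_k\}$. Hence, by \eqref{eq:increments},
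\[
\tilde\Q(\theta<u_k)=2\,\P(\theta<u_k)\le2\,\E(L_{\theta\wedge u_k}-1)^2\le8\sum_{j\le k}4^j\cE_j .
\]
Since $\{H=k-1\}\subset\{\theta<u_k\}$, we obtain
\[
\E_{\tilde\Q}[\sigma_H^2]\le\sigma_N^2+\sum_{k=0}^N4^{1-k}\cdot8\sum_{j\le k}4^j\cE_j\le\sigma_N^2+43\,\cE .
\]

\noindent\textbf{Step 2:} we bound $\bar c_H-X$. Let $G$ be the first $k\ge0$ such that $\|c_k-X\|>K\sigma_k$, with $G=N+1$ if there is none. Note that $\|c_{-1}-X\|\le K\sigma_{-1}$. If $k+1<G$, then $\|c_{k+1}-c_k\|\le2K\sigma_k$, so that $\bar c_k=c_k$ for all $k<G$. If $H<G$, it follows that $\|\bar c_H-X\|\le K\sigma_H$. If $H\ge G$, then \eqref{eq:cauchy} gives
\[
\|\bar c_H-X\|\le\|\bar c_H-\bar c_{G-1}\|+\|c_{G-1}-X\|\le5K\sigma_{G-1}=10K\sigma_G .
\]
Since $\tilde\Q\le2\P$, we conclude that $\|\bar c_H-X\|_{L^2(\tilde\Q)}\le K\|\sigma_H\|_{L^2(\tilde\Q)}+10\sqrt2\,K\eta$. It remains to insert both steps in \eqref{eq:triangle}.
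\end{proof}

\subsection{Converse results}

We first show that Assumption~\ref{hyp:dpi} is necessary for linear stability. Let $e$ be a bounded progressively measurable functional which vanishes for large $u$ and is not almost everywhere zero along $U$. Let $\mu^{\eps e}$ be the law of $\lim_{u\to\infty}\hat U_u/u$ when the drift of $\hat U$ is the true drift plus $\eps e$. The sensitivity of the exact sampler is
\[
\Lambda(\mu)=\sup_e\ \limsup_{\eps\downarrow0}\ \frac{W_2(\mu^{\eps e},\mu)}{\eps\sum_{k\ge0}\big(u_k^{-1}\int_{I_k}\E\|e_u(U)\|^2du\big)^{1/2}} .
\]

\begin{proposition}\label{prop:necessary}
For every probability measure $\mu$ on $\B$, we have $\frac{\sqrt3}{2}\kappa(\mu)\le\Lambda(\mu)\le4\kappa(\mu)$ in $[0,\infty]$.
\end{proposition}

For instance, if the support of $\mu$ is disconnected, a locally constant $\phi$ shows that $\kappa=\infty$, and the exact sampler is not linearly stable in $W_2$.

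Next we reverse the inequality of Theorem~\ref{thm:main}. For a probability measure $\nu$ on $\B$, let $a^\nu$ be the predictor given by the exact denoiser of $\nu$, and let
\[
\cD(\mu,\nu)=\sup_{k\ge0}\sqrt{\cE_k(a^\nu)},
\]
where the errors are computed under $\mu$. For a class $\mathcal P$ of probability measures on $\B$, define the minimax risks
\[
R_n^W=\inf_{\hat\mu}\sup_{\mu\in\mathcal P}\big(\E W_2^2(\hat\mu,\mu)\big)^{1/2},\qquad
R_n^S=\inf_{\hat a}\sup_{\mu\in\mathcal P}\sup_{k\ge0}\big(\E\,\cE_k(\hat a)\big)^{1/2},
\]
where the infima run over measures and predictors built from $X_1,\dots,X_n$.

\begin{corollary}\label{cor:equiv}
There is a universal constant $C$ such that, if $\mu$ and $\nu$ have covering dimension at most $\bar d$ and $\kappa(\mu)\le\kappa_0<\infty$, then
\[
\cD(\mu,\nu)\le W_2(\mu,\nu)\le C\big(\kappa_0+\sqrt{\bar d}\,\big)\,\cD(\mu,\nu)\log\frac4{\cD(\mu,\nu)} .
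\]
If every $\mu\in\mathcal P$ has covering dimension at most $\bar d$ and satisfies $\kappa(\mu)\le\kappa_0$, then
\[
R_n^S\le R_n^W\le C\big(\kappa_0+\sqrt{\bar d}\,\big)\,R_n^S\log\frac4{R_n^S},
\]
and the upper bound is achieved by the sampler of Theorem~\ref{thm:main}(i).
\end{corollary}

\section{Score estimation on a manifold}\label{sec:manifold}

\subsection{Setting}

Let $X_1,\dots,X_n$ be independent with law $\mu$, where $n\ge2$. We fix integers $d,s\ge1$, an integer $\ell\ge s+2$ such that $\ell>d/2$, and constants $r_0\in(0,1]$, $R\ge1$ and $f_{\min}>0$.

\begin{hyp}\label{hyp:manifold}
The support of $\mu$ is a compact connected $d$-dimensional submanifold $\cM\subset\B$ without boundary. For each $x\in\cM$, there is a map $\Psi_x$ from the ball $B(0,r_0)$ of $\R^d$ into $\cM$ such that
\begin{itemize}
\item $\Psi_x(0)=x$ and the image of $\Psi_x$ contains $\cM\cap B(x,r_0)$;
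\item $\|\Psi_x(v)-\Psi_x(v')\|\ge\|v-v'\|$ for all $v,v'$, and $\|\Psi_x\|_{C^{\ell+d+2}}\le R$.
\end{itemize}
Moreover, $\mu$ has a density $f\ge f_{\min}$ with respect to the volume measure, and $\|f\circ\Psi_x\|_{C^s}\le R$ for all $x\in\cM$.
\end{hyp}

When the reach is bounded from below, as in \cite{Divol,BPT}, one can take for $\Psi_x$ the inverse of the projection onto the tangent space. In this section and in the proofs of its results, the constants $c,C>0$ depend only on $(d,s,\ell,r_0,R,f_{\min})$. In particular, they do not depend on $D$, $n$ or $t$.

\begin{lemma}\label{lem:geometry}
Under Assumption~\ref{hyp:manifold}, we have $cr^d\le V(x,r)\le Cr^d$ for $x\in\cM$ and $0<r\le2$. Moreover, $\cN(r)\le Cr^{-d}$ for these $r$, and $\kappa\le C$.
\end{lemma}

\subsection{Score function estimator}

Set
\[
h=n^{-\frac1{2s+d}},\qquad\eps_n^2=n^{-\frac{2(s+1)}{2s+d}}+\frac1n=\frac{h^{2-d}+1}{n} .
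\]
Let $\cF$ be any nonempty class of vector fields on $\R^D$ with finite $C^\ell$ norm. For $t=\sigma^2>0$, let $\hat g_t\in\cF$ be a measurable choice of a minimizer, up to an additive error $1/n$, of the penalized denoising loss
\begin{equation}\label{eq:erm}
\frac1n\sum_{i=1}^n\int\|g(X_i+\sigma z)-X_i\|^2\,\gamma(dz)+h^{2\ell}\|g\|^2_{C^\ell} .
\end{equation}
Our estimator is $\hat m_t=\Pi\circ\hat g_t$. The penalty is the same at every noise level and does not involve $\cM$. We call $\cF$ \emph{rich} if its closure for $\|\cdot\|_{C^\ell}$ contains all smooth compactly supported vector fields.

\begin{theorem}\label{thm:erm}
Under Assumption~\ref{hyp:manifold}, for every class $\cF$ and every $t>0$,
\[
\E\|\hat m_t-m_t\|^2_{L^2(\mu_t)}\le C\inf_{g\in\cF}\Big\{\|g-m_t\|^2_{L^2(\mu_t)}+h^{2\ell}\|g\|^2_{C^\ell}\Big\}+C\eps_n^2 .
\]
If $\cF$ is rich, the right-hand side is at most $C\eps_n^2$.
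\end{theorem}

\begin{remark}
The bound contains no measure of the size of $\cF$. For example, the class of all $\tanh$ networks with two hidden layers, with no restriction on widths or weights, is rich. Indeed, $\prod_{i=1}^D(\tanh(y_i+1)-\tanh(y_i-1))$ is a Schwartz function with positive integral. By mollification and Riemann sums, linear combinations of its translates and dilates approximate any function of $C_c^\infty$ in $C^\ell$. Such a combination is a polynomial in finitely many first-layer units, and one hidden layer approximates a polynomial on a cube together with its derivatives \cite{Hornik}.
\end{remark}

The theorem follows from a bias bound and two variance bounds, which we now state.

\subsection{Bias term}

\begin{proposition}\label{prop:bias}
Under Assumption~\ref{hyp:manifold}, for every $t>0$ there is a smooth compactly supported vector field $g$ such that
\[
\|g-m_t\|_{L^2(\mu_t)}+h^\ell\|g\|_{C^\ell}\le Ch^{s+1}.
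\]
\end{proposition}

As in \cite{BPT}, the reason is that near $\cM$ the denoiser has one more derivative than the density, uniformly in $t$. When $D$ is large, however, $X+\sigma Z$ is not near $\cM$. We replace the tubular neighborhood by one defined through quadratic forms of bounded trace, which ignore most directions of the noise.

\subsection{Variance term}

Let $P_n$ be the empirical measure of the sample. We identify a vector field $g$ with the function $(x,z)\mapsto g(x+\sigma z)$, and write $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ for the scalar product and the norm of $L^2(P_n\otimes\gamma)$. Let
\[
\xi(x,z)=m_t(x+\sigma z)-x,\qquad\|g\|_*=\|g\|_{L^2(\mu_t)}+h^\ell\|g\|_{C^\ell}.
\]
The first term of \eqref{eq:erm} is then $\|g-m_t+\xi\|_n^2$. Following \cite{BPT}, we treat its quadratic and linear parts separately, and handle the quadratic part with local polynomials and matrix concentration.

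\begin{lemma}\label{lem:quad}
Under Assumption~\ref{hyp:manifold}, if $h\le r_0$, there is an event $\Omega$ of probability at least $1-C/n$ on which $\|g\|_*^2\le C(\|g\|_n^2+h^{2\ell}\|g\|_{C^\ell}^2)$ for all vector fields $g$ with finite $C^\ell$ norm.
\end{lemma}

\begin{lemma}\label{lem:lin}
Under Assumption~\ref{hyp:manifold}, if $h\le r_0$, there is a random variable $\zeta$ with $\E\zeta^2\le C\eps_n^2$ such that $|\langle g,\xi\rangle_n|\le\zeta\|g\|_*$ for all vector fields $g$ with finite $C^\ell$ norm.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:erm}]
Since $\|\hat m_t-m_t\|\le2$, we may assume that $h\le r_0$. Fix $g\in\cF$ and write $\Gamma(g)=\|g-m_t\|_n^2+h^{2\ell}\|g\|_{C^\ell}^2$. By definition of $\hat g_t$,
\[
\Gamma(\hat g_t)\le\Gamma(g)-2\langle\hat g_t-g,\xi\rangle_n+1/n .
\]
On $\Omega$, Lemmas~\ref{lem:quad} and~\ref{lem:lin} therefore give
\[
\|\hat g_t-g\|_*^2\le C\big(\Gamma(\hat g_t)+\Gamma(g)\big)\le C\big(\Gamma(g)+\zeta\|\hat g_t-g\|_*+1/n\big),
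\]
and hence $\|\hat g_t-g\|_*^2\le C(\Gamma(g)+\zeta^2+1/n)$. We have $\E\Gamma(g)=\|g-m_t\|^2_{L^2(\mu_t)}+h^{2\ell}\|g\|_{C^\ell}^2$. The projection $\Pi$ does not increase the distance to $m_t$, and the complement of $\Omega$ contributes at most $C/n$. This proves the first claim. The second follows from Proposition~\ref{prop:bias}.
\end{proof}

\subsection{Consequences for generative algorithms}

Let $N=\lceil\log_4n\rceil$. Divide each of $I_0,\dots,I_N$ into $n$ intervals of equal length, and call $0=v_0<v_1<\cdots$ the resulting grid. Starting from $\hat U_0=0$, run the recursion
\[
\hat U_{v_{j+1}}=\hat U_{v_j}+(v_{j+1}-v_j)\,\hat m_{1/v_j}(\hat U_{v_j}/v_j)+\sqrt{v_{j+1}-v_j}\;Z_j,
\]
where the $Z_j$ are independent with law $\gamma$ and the prediction is taken to be $0$ for $j=0$. Let $c_k$ be the mean of the $n$ predictions used on $I_k$, and let $\hat\mu_n$ be the law of $c_J$ given the sample, with $K=C_1\sqrt{\log n}$ in \eqref{eq:rule}.

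\begin{corollary}\label{cor:rate}
Suppose that Assumption~\ref{hyp:manifold} holds and that $\cF$ is rich. There are constants $C_1$ and $C$, depending only on $(d,s,\ell,r_0,R,f_{\min})$, such that for all $n\ge2$ and all $D$,
\[
\big(\E W_2^2(\hat\mu_n,\mu)\big)^{1/2}\le C\log(n)\,\Big(n^{-\frac{s+1}{2s+d}}+n^{-\frac12}\Big).
\]
\end{corollary}

\begin{proof}
The recursion is \eqref{eq:sampler} for a predictor which is constant on each $(v_j,v_{j+1}]$. Since $M$ is a martingale, for $u$ in this interval and conditionally on the sample,
\[
\E\|e_u\|^2\le\|\hat m_{1/v_j}-m_{1/v_j}\|^2_{L^2(\mu_{1/v_j})}+\E\|M_{v_{j+1}}-M_{v_j}\|^2,
\]
where the first term is replaced by $1$ for $j=0$. The second terms sum to at most $1$ over $j$, and the steps in $I_k$ have length at most $u_k/n$. Theorem~\ref{thm:erm} thus gives $\E\,\cE_k\le C\eps_n^2$ for every $k\le N$. By Lemma~\ref{lem:geometry}, Theorem~\ref{thm:main}(i) applies if $C_1$ is large enough, and yields $\E W_2^2(\hat\mu_n,\mu)\le C(N^2+K^2N)\eps_n^2$.
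\end{proof}

Up to the factor $\log n$, this matches the minimax lower bounds of \cite{NWB,Divol}, which are of order $n^{-(s+1)/(2s+d)}$ for $d\ge3$ and $n^{-1/2}$ for $d\le2$.

\begin{remark}
Theorem~\ref{thm:main} uses nothing about the estimator except its loss, and Lemma~\ref{lem:geometry} uses only that the charts are bi-Lipschitz and that $f$ is bounded above and below. Existing bounds on \eqref{eq:ddpm}, such as that of \cite{ARD} for ReLU networks, therefore also yield $W_2$ guarantees on connected manifolds.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:kernel}}

Let $\bar x$ be the mean of $\mu$ conditioned on $B(x,\sigma)$. The total variance of this conditional law is at most $t$. Restricting the integral which defines $p_t$ to $B(x,\sigma)$ and applying Jensen's inequality to the exponential gives \eqref{eq:plower}.

Since $\int p_t=1$, the Cauchy--Schwarz inequality gives
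\[
q_t(x,x')\ge\Big(\int\sqrt{\gamma_t(y-x)\gamma_t(y-x')}\,dy\Big)^2=e^{-\|x-x'\|^2/(4t)} .
\]
For the upper bound, we bound $p_t$ from below by the geometric mean of the bounds \eqref{eq:plower} at $x$ and $x'$. After a translation and a scaling, we may assume that $t=1$, $x=b$, $x'=-b$, $\bar x=b+v$ and $\bar x'=-b+v'$, with $\|v\|,\|v'\|\le1$. Completing the square,
\begin{multline*}
\int\frac{\gamma_1(y-x)\gamma_1(y-x')}{\sqrt{\gamma_1(y-\bar x)\gamma_1(y-\bar x')}}\,dy\\
=\exp\Big(-\frac{\|b\|^2}2+\frac{\langle b,v-v'\rangle}2+\frac{\|v\|^2+\|v'\|^2}4+\frac{\|v+v'\|^2}8\Big).
\end{multline*}
The exponent is at most $1+\|b\|-\|b\|^2/2\le2-\|b\|^2/4$. As $e^{5/2}\le13$, this proves \eqref{eq:kernel}.

Finally, $m_t(X+\sigma Z)=\E[X'\mid X,Z]$. By Jensen's inequality and \eqref{eq:kernel}, the left-hand side of \eqref{eq:expmoment} is at most
\[
\E\,e^{\|X-X'\|^2/(16t)}\le13\Big(\int V(x,\sigma)^{-1/2}d\mu(x)\Big)^2\le13\int\frac{d\mu(x)}{V(x,\sigma)} .
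\]
A set of diameter smaller than $\sigma$ is contained in $B(x,\sigma)$ for each of its points $x$, so it contributes at most $1$ to the last integral.\qed

\subsection{Proof of Proposition~\ref{prop:kappa}}

If $\mu$ is log-concave, the law of $X$ given $X+\sigma Z$ is $1/t$-strongly log-concave on the affine hull of the support. By the Brascamp--Lieb inequality \cite{BL}, it satisfies a Poincar\'e inequality with constant $t$. Taking expectations gives $\kappa\le1$.

Assume now \eqref{eq:PI}. We combine \eqref{eq:kernel} with the covering argument used for pseudo-Poincar\'e inequalities \cite{SC}. Here $C$ depends only on $A$. For $j\ge0$, let $r=2^j\sigma$, let $(z_i)$ be a maximal $r$-separated subset of the support, and let $B_i=B(z_i,2r)$. Any two points of the support at distance less than $r$ lie in a common $B_i$. For $x\in B_i$ in the support, $\mu(B_i)\le V(x,4r)\le A^{j+2}V(x,\sigma)$. Hence
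\begin{align*}
\iint_{\|x-x'\|<r}\frac{(\phi(x)-\phi(x'))^2}{\sqrt{V(x,\sigma)V(x',\sigma)}}\,d\mu\,d\mu
&\le2A^{j+2}\sum_i\inf_{c\in\R}\int_{B_i}(\phi-c)^2d\mu\\
&\le C(4A)^j\,t\,\|\nabla\phi\|^2_{L^2(\mu)},
\end{align*}
because, by doubling, each point belongs to at most $C$ of the balls $B(z_i,2Ar)$. We split $\iint(\phi(x)-\phi(x'))^2q_t\,d\mu\,d\mu$ according to the smallest $j$ such that $\|x-x'\|<2^j\sigma$. By \eqref{eq:kernel}, we get $\kappa^2\le C+C\sum_{j\ge1}(4A)^je^{-4^{j-1}/16}\le C$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

In this proof, $C$ is universal. We view the points $c_k$ as functionals of the path $U$, which has the law of $\hat U$ under $\Q$.\medbreak

\noindent\textbf{Case (i).} By Propositions~\ref{prop:transport} and~\ref{prop:escape}, it is enough to show that $\eta^2\le C(\cE+\sigma_N^2)$. Let $S_k$ and $T_k$ be the averages over $I_k$ of $\|e_u\|$ and of $\|M_u-X\|$. Then $\|c_k-X\|\le S_k+T_k$. The length of $I_k$ is at least $3u_k/4$, so Markov's inequality gives
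\[
\P(S_k>K\sigma_k/2)\le\frac{16\,\cE_k}{3K^2\sigma_k^2} .
\]
We have $T_0\le2\le K/2$. For $1\le k\le N$, we have $u_k/4\le u\le u_N$ on $I_k$. Jensen's inequality and \eqref{eq:expmoment} then give $\E\exp(u_kT_k^2/64)\le13\,\cN(\sigma_N)$, whence
\[
\P(T_k>K\sigma_k/2)\le13\,\cN(\sigma_N)\,e^{-K^2/256}\le13\,\sigma_N^2 .
\]
Multiplying by $\sigma_k^2$ and summing over $k$ gives the required bound.\medbreak

\noindent\textbf{Case (ii).} Let $Y_u=U_u/u$ and $c_k=\Pi(Y_{u_k})$. Under $\P$, we have $\|c_k-X\|\le\|B_{u_k}\|/u_k$, so that $\eta^2\le\frac43\P(\|Z\|>K)\le\sigma_N^2$ if $C_0$ is large. The two propositions thus give a bound of the form \eqref{eq:main} for $\mu^J$. It remains to show that $\Q(J<N)\le\sigma_N^2$, since this implies $W_2(\hat\mu,\mu^J)\le2\sigma_N$.

Under $\Q$, we have $dY_u=u^{-1}(a_u-Y_u)\,du+u^{-1}d\hat B_u$. The point $Y_u-\hat B_u/u$ is an average of values of $a$, so it lies in $\B$. Hence $\|a_u-Y_u\|\le K/\sqrt u+\|\hat B_u\|/u$ for $u>1$, and for $0\le k<N$,
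\[
\|c_{k+1}-c_k\|\le K\sigma_k+\int_{I_{k+1}}\frac{\|\hat B_u\|}{u^2}\,du+\Big\|\int_{I_{k+1}}\frac{d\hat B_u}u\Big\| .
\]
After an integration by parts, the last two terms are at most $Cu_k^{-1}\sup_{u\le4u_k}\|\hat B_u\|$. This variable has the law of $C\sigma_k\sup_{u\le4}\|\hat B_u\|$. By Gaussian concentration, it exceeds $K\sigma_k$ with probability at most $16^{-N}$ when $K^2\ge C_0(D+N)$ and $C_0$ is large. Thus $\Q(J<N)\le N16^{-N}\le\sigma_N^2$.\qed

\subsection{Proof of Proposition~\ref{prop:necessary}}

Let $L^\eps$ be the exponential martingale associated with $\eps e$. It is constant after a deterministic time, and $\mu^{\eps e}$ is the law of $X$ under $L^\eps_\infty\P$. Since $e$ is bounded,
\begin{equation}\label{eq:linear}
L^\eps_u=1+\eps\int_0^u\langle e_v,d\bar B_v\rangle+O(\eps^2)\quad\text{in }L^2(\P),\text{ uniformly in }u .
\end{equation}
We repeat the proof of Proposition~\ref{prop:transport} without stopping, using \eqref{eq:linear} in place of \eqref{eq:increments}. This removes a factor $2$ and gives $\Lambda\le4\kappa$.

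Conversely, assume that $\Lambda<\infty$ and fix $\phi$. Let $\chi_u=\Cov(\phi(X),X\mid\cG_u)$, which is bounded, and let $w_k=\int_{I_k}\E\|\chi_u\|^2du$. If $w_k>0$, take $e=\chi\mathbf 1_{I_k}$. By \eqref{eq:filter} and \eqref{eq:linear},
\[
\int\phi\,d(\mu^{\eps e}-\mu)=\eps w_k+O(\eps^2).
\]
By Taylor's formula along an optimal coupling, the left-hand side is at most
\[
\|\nabla\phi\|_{L^2(\mu)}W_2(\mu^{\eps e},\mu)+\|\phi\|_{C^2}W_2^2(\mu^{\eps e},\mu).
\]
Moreover, $W_2(\mu^{\eps e},\mu)\le(\Lambda+o(1))\,\eps\sqrt{w_k/u_k}$. Letting $\eps\to0$ gives $w_k\le\Lambda^2\|\nabla\phi\|^2_{L^2(\mu)}/u_k$. Now let $1/t\in I_k$. Since $X$ is $\cG_\infty$-measurable, \eqref{eq:filter} gives
\[
\E\Var(\phi(X)\mid\cG_{1/t})\le\sum_{j\ge k}w_j\le\frac43\Lambda^2\,t\,\|\nabla\phi\|^2_{L^2(\mu)} .
\]
Hence $\kappa^2\le\frac43\Lambda^2$.\qed

\subsection{Proof of Corollary~\ref{cor:equiv}}

The lower bounds are a path-space form of the classical inequality $\mathrm{KL}(\mu_t\,\|\,\nu_t)\le W_2^2(\mu,\nu)/(2t)$, see for example \cite{BGL}. By Girsanov's theorem, the relative entropy between the laws of $(U_v)_{v\le u}$ for $X\sim\mu$ and for $X\sim\nu$ equals $\frac12\int_0^u\E\|a^\nu_v(U)-M_v\|^2dv$. For point masses at $x$ and $x'$, it equals $u\|x-x'\|^2/2$. By joint convexity along an optimal coupling, it is at most $uW_2^2(\mu,\nu)/2$. Taking $u=u_k$ gives $\cE_k(a^\nu)\le W_2^2(\mu,\nu)$ for every $k$ and every $\nu$ on $\B$. Thus $\cD\le W_2$. Applying this to the projection onto $\B$ of a measure estimator gives $R_n^S\le R_n^W$.

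For the upper bounds, let $\delta\in(0,2]$, $N=\lceil\log_2(4/\delta)\rceil$ and $K^2=256\log(4^N2^{(N+1)\bar d})$. If a possibly random predictor satisfies $\E\,\cE_k\le\delta^2$ for all $k$, then Theorem~\ref{thm:main}(i) gives
\begin{equation}\label{eq:delta}
\big(\E W_2^2(\hat\mu,\mu)\big)^{1/2}\le C\big(\kappa_0+\sqrt{\bar d}\,\big)\,\delta\log(4/\delta).
\end{equation}
Applying this to predictors whose risk approaches $R_n^S$ bounds $R_n^W$.

Now take $a=a^\nu$ and $\delta\ge\cD(\mu,\nu)$. The same measure $\hat\mu$ can be compared with the target $\nu$. For this target $e=0$ and $L=1$, so the transport term vanishes and Assumption~\ref{hyp:dpi} is not needed. The proof of Theorem~\ref{thm:main}(i) then gives $W_2(\hat\mu,\nu)\le CK2^{-N}$. We add this to \eqref{eq:delta} and let $\delta$ decrease to $\cD(\mu,\nu)$.\qed

\subsection{Proof of Lemma~\ref{lem:geometry}}

For $x\in\cM$ and $r\le r_0$, Assumption~\ref{hyp:manifold} gives
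\begin{equation}\label{eq:inclusions}
\Psi_x(B(0,r/R))\subset\cM\cap B(x,r)\subset\Psi_x(B(0,r))\subset B(x,Rr).
\end{equation}
The density of $\mu$ in the chart $\Psi_x$ lies between $f_{\min}$ and $R^{d+1}$. This proves the bounds on $V$, and therefore the doubling property. It also shows that an $r$-separated subset of $\cM$ has at most $Cr^{-d}$ points, which bounds $\cN$.

For $r\le r_0$, the Poincar\'e inequality in \eqref{eq:PI} follows from \eqref{eq:inclusions} and from the Poincar\'e inequality on Euclidean balls, applied to $\phi\circ\Psi_x$. For $r>r_0$, we take $A\ge3/r_0$, so that $B(x,Ar)\supset\cM$, and it suffices to show that $\Var(\phi(X))\le C\|\nabla\phi\|^2_{L^2(\mu)}$.

Cover $\cM$ by at most $C$ balls $B(z_i,r_0/4)$ centered on $\cM$. If the balls with indices $i$ and $j$ meet, then $B(z_i,r_0)$ and $B(z_j,r_0)$ both contain $B(z_i,r_0/2)$, which has mass at least $c$. By the case $r=r_0$, the means of $\phi$ on $B(z_i,r_0)$ and $B(z_j,r_0)$ then differ by at most $C\|\nabla\phi\|_{L^2(\mu)}$. Since $\cM$ is connected, this holds for all pairs $(i,j)$ with a larger $C$. Summing the local inequalities bounds the variance. We conclude with Proposition~\ref{prop:kappa}.\qed

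\subsection{Proof of Proposition~\ref{prop:bias}}

We may assume that $h$ is smaller than a constant, since otherwise $g=0$ works. It is enough to find $g$ of class $C^\ell$. Indeed, multiplying by a radial cutoff of large radius and mollifying changes $g$ arbitrarily little in $L^2(\mu_t)$, and increases its $C^\ell$ norm by at most a constant factor.

A directional derivative of order $j$ of a component of $m_t$ equals $t^{-j}$ times a joint cumulant of $j+1$ linear forms in $X$, under the conditional law of $X$. Since $X\in\B$, this gives $\|m_t\|_{C^\ell}\le C\max(1,t^{-\ell})$. If $t\ge h^{1/\ell}$, we can therefore take $g=m_t$, because $\ell\ge s+2$. From now on $t<h^{1/\ell}$, so that $\sigma\le1$ and any term of the form $Ct^{-C}e^{-c/t}$ is at most $Ch^{2s+2}$.\medbreak

\noindent\textbf{Step 1:} we define neighborhoods which are adapted to the noise. Fix a set $S\subset\cM$ of at most $C$ points such that the balls $B(x',r_0)$, $x'\in S$, cover $\cM$. For $x\in\cM$ and $z\in\R^D$, let
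\[
|z|_x^2=\sum_{x'\in S\cup\{x\}}\big\|\langle z,\Psi_{x'}\rangle\big\|^2_{H^{\ell+d+2}(B(0,r_0))},
\]
where $H^j$ is the $L^2$ Sobolev space in $d$ variables. This is a nonnegative quadratic form with trace at most $C$. Hence $|z|_x\le C\|z\|$, and $\P(|Z|_x>\lambda)\le Ce^{-c\lambda^2}$ for all $\lambda>0$. By the Sobolev embedding in dimension $d$,
\begin{equation}\label{eq:sobolev}
\|\langle z,\Psi_x\rangle\|_{C^{\ell+2}}+\sup_{x'\in\cM}|\langle z,x'\rangle|\le C|z|_x .
\end{equation}

Choose a small constant $r_1\le r_0/2$, and then a constant $r_2$ which is small compared with $r_1^2$. Fix $x\in\cM$, write $\Psi=\Psi_x$, and set $O_x=\{y:|y-x|_x<r_2\}$ and
\[
\Theta_y(v)=\tfrac12\|\Psi(v)-x\|^2-\langle y-x,\Psi(v)-x\rangle=\tfrac12\|y-\Psi(v)\|^2-\tfrac12\|y-x\|^2 .
\]
The function $\Theta$ is affine in $y$. By \eqref{eq:sobolev}, its derivatives in $(y,v)$ of order at most $\ell+2$ are bounded by $C$ on $O_x\times B(0,2r_1)$. On this set,
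\[
\nabla_v^2\Theta_y\ge(1-Cr_1-Cr_2)I_d\ge I_d/2,\qquad\|\nabla_v\Theta_y(0)\|\le Cr_2 .
\]
Thus $\Theta_y$ has a unique critical point $w=w(y)$ in $B(0,2r_1)$. This point is a minimum and satisfies $\|w\|<r_1/4$. By the implicit function theorem, $\|w\|_{C^\ell(O_x)}\le C$.\medbreak

\noindent\textbf{Step 2:} we estimate two Laplace integrals. For $G$ continuous with compact support in $B(0,2r_1)$ and for $y\in O_x$, let
\begin{align*}
\cI_0[G](y)&=\sigma^{-d}\int e^{-(\Theta_y(v)-\Theta_y(w))/t}\,G(v)\,dv,\\
\cI_1[G](y)&=\sigma^{-d}\int\frac{\Psi(v)-\Psi(w)}{\sigma}\,e^{-(\Theta_y(v)-\Theta_y(w))/t}\,G(v)\,dv .
\end{align*}
We claim that
\begin{equation}\label{eq:laplace}
\|\cI_0[G]\|_{C^j(O_x)}+\|\cI_1[G]\|_{C^j(O_x)}\le C\sigma^{i-j}\|G\|_{C^i},\qquad0\le i\le j\le\ell .
\end{equation}
By mollification, we may assume that $G$ is smooth. Substitute $v=w+\sigma z$ with $z\in\R^d$. Then
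\begin{align*}
\frac{\Theta_y(v)-\Theta_y(w)}t&=\int_0^1(1-\alpha)\,\nabla_v^2\Theta_y(w+\alpha\sigma z)[z,z]\,d\alpha\ge\frac{\|z\|^2}4,\\
\frac{\Psi(v)-\Psi(w)}\sigma&=\int_0^1\nabla\Psi(w+\alpha\sigma z)\,z\,d\alpha .
\end{align*}
As long as $v\in B(0,2r_1)$, the derivatives in $(y,z)$ of order at most $\ell$ of these two expressions are bounded by $C(1+\|z\|^2)$. Both integrals therefore have the form $\int\Phi(y,z)\,G(w(y)+\sigma z)\,dz$, where the derivatives of $\Phi$ of order at most $\ell$ are bounded by $Ce^{-\|z\|^2/8}$.

Differentiate $j$ times in $y$. Each resulting term contains a derivative of $\Phi$ of some order $j_1$, a derivative of $G$ of order $j_2\le j-j_1$, and bounded derivatives of $w$. If $j_2>i$, we write $j_2-i$ of the derivatives of $G$ as $\sigma^{-1}\partial_z$ and integrate by parts in $z$. There is no boundary term, since $G$ has compact support. This proves \eqref{eq:laplace}.\medbreak

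\noindent\textbf{Step 3:} we approximate $m_t$ on $O_x$. Let $F$ be the density of $\mu$ in the chart $\Psi$, multiplied by a smooth cutoff with values in $[0,1]$ which equals $1$ on $B(0,r_1/2)$ and is supported in $B(0,r_1)$. Then $\|F\|_{C^s}\le C$. Integrating over $\|z\|\le r_1/4$ shows that $\cI_0[F]\ge c$.

The part of $\mu$ removed by the cutoff is carried by points $x'$ with $\|x'-x\|\ge r_1/2$. For such points and $y\in O_x$, \eqref{eq:sobolev} gives
\[
\tfrac12\|x'-x\|^2-\langle y-x,x'-x\rangle\ge r_1^2/8-Cr_2\ge c,
\]
whereas $\Theta_y(w)\le\Theta_y(0)=0$. By Bayes' formula, it follows that on $O_x$,
\[
\Big\|m_t-\Psi(w)-\sigma\frac{\cI_1[F]}{\cI_0[F]}\Big\|\le C\sigma^{-d}e^{-c/t}\le Ch^{s+1}.
\]

If $\sigma\ge h$, let $G=F$. If $\sigma<h$, let $G$ be the convolution of $F$ with a smooth compactly supported kernel of bandwidth $h$, with integral one and vanishing moments of orders $1,\dots,s-1$. In the second case, $\|G-F\|_{C^0}\le Ch^s$ and $\|G\|_{C^j}\le Ch^{-(j-s)_+}$ for $j\le\ell$. Define
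\[
g_x=\Psi(w)+\sigma\,\cI_1[G]/\cI_0[G]\qquad\text{on }O_x .
\]
Applying \eqref{eq:laplace} to $G-F$ with $i=j=0$ gives $\cI_0[G]\ge c$ and $\|g_x-m_t\|\le Ch^{s+1}$ on $O_x$.

Let $b=\max(\sigma,h)$. In both cases, \eqref{eq:laplace} bounds the $C^j$ norms of $\cI_0[G]$ and $\cI_1[G]$ by $Cb^{-(j-s)_+}$. Since $j\mapsto(j-s)_+$ is superadditive, the same bound holds for their quotient. Hence
\[
\|g_x\|_{C^\ell(O_x)}\le C(1+\sigma b^{s-\ell})\le Ch^{s+1-\ell}.
\]

\noindent\textbf{Step 4:} we glue these approximations. Choose at most $C$ points $x_i\in\cM$ such that every $x\in\cM$ satisfies $|x-x_i|_{x_i}\le r_2/4$ for some $i$. Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Set
\[
\psi_i(y)=\psi\big(|y-x_i|_{x_i}^2/r_2^2\big),\qquad g=\sum_ig_{x_i}\,\psi_i\prod_{j<i}(1-\psi_j).
\]
Each $\psi_i$ is supported in $O_{x_i}$ and satisfies $\|\psi_i\|_{C^\ell}\le C$. Thus $\|g\|_{C^\ell}\le Ch^{s+1-\ell}$ and $\|g\|_{C^0}\le C$. Wherever some $\psi_i$ equals $1$, the weights sum to $1$, and so $\|g-m_t\|\le Ch^{s+1}$. This is the case at $X+\sigma Z$ unless $\sigma|Z|_{x_i}>r_2/4$ for some $i$, which has probability at most $Ce^{-c/t}\le Ch^{2s+2}$. Hence $\|g-m_t\|_{L^2(\mu_t)}\le Ch^{s+1}$.\qed

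\subsection{Proof of Lemma~\ref{lem:quad}}

For $\delta\le r_0$, partition $\cM$ into the Voronoi cells of a maximal $\delta$-separated set. By \eqref{eq:inclusions}, the cell with center $x$ lies between $\Psi_x(B(0,\delta/(2R)))$ and $\Psi_x(B(0,\delta))$. Let $\cV_\delta$ be the space of real functions on $\cM$ which, on each cell, are polynomials of degree less than $\ell$ in the coordinates given by $\Psi_x$. Then $\dim\cV_\delta\le C\delta^{-d}$. Taylor expansion at the centers associates with each vector field $g$ a field $T_\delta g$, with coordinates in $\cV_\delta$, such that
\begin{equation}\label{eq:taylor}
\sup_{\cM}\|g-T_\delta g\|\le C\delta^\ell\|g\|_{C^\ell}.
\end{equation}

By scaling and the equivalence of norms on polynomials in $d$ variables, $\sup_\cM p^2\le Ch^{-d}\|p\|^2_{L^2(\mu)}$ for all $p\in\cV_h$. Equivalently, an $L^2(\mu)$-orthonormal basis $(\varphi_i)$ of $\cV_h$ satisfies $\beta:=\sup_\cM\sum_i\varphi_i^2\le Ch^{-d}$. By the matrix Chernoff inequality \cite[Theorem 5.1.1]{Tropp}, the empirical Gram matrix of this basis has an eigenvalue below $1/2$ with probability at most $\dim(\cV_h)\,e^{-n/(8\beta)}$. Since $nh^d=n^{2s/(2s+d)}$, this probability is at most $C/n$.

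Let $\Omega$ be the complementary event. On $\Omega$, we apply the bound on the Gram matrix to each coordinate of $T_hg$ and use \eqref{eq:taylor}. This gives, for all $g$,
\[
\|g\|^2_{L^2(\mu)}\le C\|g\|^2_{L^2(P_n)}+Ch^{2\ell}\|g\|^2_{C^\ell}.
\]
It remains to apply this inequality to $g(\cdot+\sigma z)$ and to integrate against $\gamma(dz)$.\qed

\subsection{Proof of Lemma~\ref{lem:lin}}

By Jensen's inequality, \eqref{eq:kernel} and Lemma~\ref{lem:geometry}, for every $x\in\cM$,
\begin{equation}\label{eq:xi}
\E\|\xi(x,Z)\|^4\le\int\|x-x'\|^4q_t(x,x')\,d\mu(x')\le C\min(\sigma,1)^4 .
\end{equation}

\noindent\textbf{Step 1:} suppose that $\sigma\le h$. By definition of $m_t$, the function $\langle g(x+\sigma z),\xi(x,z)\rangle$ has mean zero under $\mu\otimes\gamma$. Thus $\langle g,\xi\rangle_n$ is its integral against $(P_n-\mu)\otimes\gamma$.

Let $\delta_j=2^{-j}h$, $\mathcal W_0=\cV_h$ and $\mathcal W_j=\cV_{\delta_j}+\cV_{\delta_{j-1}}$ for $j\ge1$. Given an $L^2(\mu)$-orthonormal basis $(\varphi_i)$ of $\mathcal W_j$, set
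\[
\zeta_j^2=\int\sum_i\Big\|\int\varphi_i(x)\,\xi(x,z)\,(P_n-\mu)(dx)\Big\|^2\gamma(dz).
\]
By independence and \eqref{eq:xi}, $\E\zeta_j^2\le C\sigma^2\delta_j^{-d}/n$. For each $z$, write $g_z=g(\cdot+\sigma z)$ and expand, uniformly on $\cM$,
\[
g_z=T_hg_z+\sum_{j\ge1}(T_{\delta_j}-T_{\delta_{j-1}})g_z .
\]
The term of index $j\ge0$ has its coordinates in $\mathcal W_j$. By \eqref{eq:taylor}, its norm in $L^2(\mu\otimes\gamma)$ is at most $C2^{-j\ell}\|g\|_*$. By the Cauchy--Schwarz inequality, we can therefore take $\zeta=C\sum_{j\ge0}2^{-j\ell}\zeta_j$. Since $\ell>d/2$, we get $\E\zeta^2\le C\sigma^2h^{-d}/n\le C\eps_n^2$.\medbreak

\noindent\textbf{Step 2:} suppose that $\sigma>h$. In this case no regularity of $g$ is needed. We have $\langle g,\xi\rangle_n=\int\langle g(y),\Xi(y)\rangle\,dy$, where
\[
\Xi(y)=\frac1n\sum_{i=1}^n(m_t(y)-X_i)\,\gamma_t(y-X_i)
\]
is an average of centered variables. By the Cauchy--Schwarz inequality, we can take $\zeta^2=\int\|\Xi\|^2/p_t$, and then
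\[
\E\zeta^2\le\frac1n\sup_{x\in\cM}\E\Big[\|\xi(x,Z)\|^2\,\frac{\gamma_t(\sigma Z)}{p_t(x+\sigma Z)}\Big].
\]
By \eqref{eq:plower}, the ratio is at most $V(x,\sigma)^{-1}\exp(1-\langle v,Z\rangle)$ for some $v$ with $\|v\|\le1$. Its $L^2$ norm is thus at most $C\min(\sigma,1)^{-d}$. Together with \eqref{eq:xi}, this gives $\E\zeta^2\le C\min(\sigma,1)^{2-d}/n\le C(h^{2-d}+1)/n=C\eps_n^2$.\qed

\end{document}
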